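\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\GS}{\operatorname{GS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}
\title{Optimal approximation and estimation\\with spectrally normalized GroupSort2 networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
The product of the spectral norms of the weight matrices is the standard computable bound on the Euclidean Lipschitz constant of a network. We ask how large a GroupSort2 network must be if this product is to be close to the Lipschitz constant of the target. For a map $f\colon[0,1]^q\to\R^p$ of H\"older smoothness $\alpha>1$, we construct networks with uniform error $\epsilon$, norm product at most $\Lip(f)+\delta$ and $O(\epsilon^{-q/\alpha}+\delta^{-C}\log(1/\epsilon))$ parameters. For an arbitrary $1$-Lipschitz map, norm product $1+\delta$ is achieved with $\delta^{-C}\epsilon^{-q-o(1)}$ nonzero parameters. Both exponents of $\epsilon$ are optimal. A polynomial dependence on $\delta$ is unavoidable: for one infinitely differentiable map, the depth must be at least of order $(\delta+\epsilon)^{-1/2}$, whatever the width. In particular, the classical approximation rates survive any fixed slack in the Lipschitz bound, but can fail without slack. As an application, least squares over spectrally normalized networks attains the minimax rate of nonparametric regression, up to subpolynomial factors, with a certified Lipschitz bound that converges to the true one.
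\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Guarantees for a trained network depend on the Lipschitz constant that can be certified, and the usual certificate is the product of the spectral norms of the layers. It is the quantity controlled by spectral normalization \citep{Miyato2018} and by orthogonal layers \citep{Anil2019}. Any gap between this product and the Lipschitz constant of the target has a price. A certified robustness radius is inversely proportional to the product \citep{Tsuzuku2018}, a Wasserstein critic is divided by it, and in the usual error bound for flow matching it appears in an exponent.

\citet{GKL2026} recently showed that GroupSort2 networks attain the optimal approximation rates for H\"older functions when the layers are constrained in the \emph{maximum} norm. Their constructions keep a copy of the input and repeatedly update a second register, for instance by a running minimum. Such updates are nonexpansive in the maximum norm. In the Euclidean norm each of them can cost a constant factor, and there are polynomially many. Even density under spectral constraints, left open by \citet{Anil2019} and \citet{Neumayer2023}, was established only very recently \citep{Goujon2026,Murari2026}. This leaves the question of cost.
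{\it Can spectrally normalized networks be as small as metric entropy allows, while their certificate is as small as the Lipschitz constant of the target?}

\subsection{Main contributions}
We show that the answer is yes if the certificate is given an arbitrarily small slack, and no in general if it is not. Write $\Pi(g)$ for the product of the spectral norms of the weight matrices of a network $g$. Targets may be vector-valued throughout.

\paragraph{\it Optimal rates for smooth maps with a sharp certificate.}
For every $\alpha>1$ and every $f$ in a H\"older ball on $[0,1]^q$, Theorem~\ref{th:holder} gives a network with
\[
 \|f-g\|_\infty\le\epsilon,\qquad \Pi(g)\le\Lip(f)+\delta,\qquad
 S(g)\lesssim\epsilon^{-q/\alpha}+\delta^{-C}\log(1/\epsilon),
\]
where $S(g)$ is its size. The price of a small $\delta$ is additive. For fixed $\delta$ the width is fixed.

\paragraph{\it The optimal exponent for all Lipschitz maps.}
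Without any smoothness, Theorem~\ref{th:lipschitz} approximates every $1$-Lipschitz map with $\Pi(g)\le1+\delta$ and $S(g)\le\delta^{-C}\epsilon^{-q-o(1)}$. The covering bound of Lemma~\ref{lem:entropy} shows that neither theorem admits a better exponent of $\epsilon$.

\paragraph{\it The cost of an exact certificate.}
Theorem~\ref{th:lower} exhibits a $C^\infty$ map with Lipschitz constant one for which $\Pi(g)\le1+\delta$ and error $\epsilon$ force depth of order at least $(\delta+\epsilon)^{-1/2}$. For this map, any fixed slack permits size $O(\epsilon^{-\gamma})$ for every $\gamma>0$, while the constraint $\Pi(g)\le1$ requires size $\gtrsim\epsilon^{-1/2}$.

\paragraph{\it Minimax rates for nonparametric regression.}
For $\alpha>1$, constrained least squares attains the rate $(\log n/n)^{2\alpha/(2\alpha+q)}$ with a certificate that exceeds the given Lipschitz bound on the regression function by at most $n^{-\gamma}$; see Corollary~\ref{cor:regression}.

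\subsection{Related work}
\textit{Approximation under norm constraints.}
For maximum-norm constraints, density is due to \citet{Anil2019}, size bounds to \citet{Tanielian2021}, and optimal H\"older rates to \citet{GKL2026}. For $\alpha>1$ the latter bound the norm product by an unspecified constant. They also obtain a range of widths and depths, which we do not pursue. \citet{Jiao2023} study ReLU networks with a norm budget that grows with the accuracy. For spectral constraints, \citet{Goujon2026} and \citet{Murari2026} prove density in the vector-valued $1$-Lipschitz maps, the latter for GroupSort2 networks among others. We claim no novelty for density, and our proofs do not use these results.

The closest rates in the Euclidean norm are those of \citet{Shi2026}. They reach the exponent $q/\alpha$ for ReLU networks when $\alpha>q/2+1$. Their constraint is a split norm product, which can be much smaller than the ordinary one, and their bound on it is an unspecified constant. Our results concern the ordinary product, cover all $\alpha\ge1$, and bring the bound arbitrarily close to $\Lip(f)$.

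\medskip\noindent
\textit{Origins of the techniques.}
Differences across grid scales are used to control norms by \citet{GKL2026} and \citet{Shi2026}. The squaring network is that of \citet{Yarotsky2017}, and the steps in Lemma~\ref{lem:select} are convex potential layers \citep{Meunier2022}. Lemma~\ref{lem:catalyst} is a nonlinear version of the implementation of transducers in quantum algorithms \citep{Belovs2024}, from which we take the word \emph{catalyst}. It is also close in spirit to unrolling a Lipschitz-bounded equilibrium network \citep{Revay2020}. Lemma~\ref{lem:coarse} uses the twists of \citet{Nash1954}. Appendix~\ref{app:lipschitz} organizes pairs of points as in the fast multipole method \citep{Greengard1987}, and the lower bound rests on the Bell inequality of \citet{CHSH1969}.

\paragraph{\it Outline.}
Section~\ref{sec:networks} defines the networks. Section~\ref{sec:approximation} contains the upper and lower bounds, and Section~\ref{sec:regression} the application to regression. Complete proofs are in the appendices.

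\paragraph{\it Notation.}
We write $|x|$ for the Euclidean norm, $\|W\|$ for the spectral norm, and $\|f\|_\infty=\sup_x|f(x)|$. Lipschitz constants are Euclidean. The map $\operatorname{abs}$ takes absolute values coordinatewise, $e_i$ are standard basis vectors, and $t_\pm=\max\{\pm t,0\}$. The norm $\|f\|_{C^\alpha}$ is the maximum, over all components, of the sup-norms of the derivatives of order at most $\alpha$ and, for noninteger $\alpha$, the $(\alpha-\lfloor\alpha\rfloor)$-H\"older seminorms of those of order $\lfloor\alpha\rfloor$. Constants $C,c>0$ and those implicit in $\lesssim$ depend only on $q,p,\alpha$ and the radius $H$ of the H\"older ball, unless stated otherwise.

\section{Spectrally normalized GroupSort2 networks}\label{sec:networks}
The activation $\GS$ replaces each consecutive pair $(u,v)$ of coordinates by $(\max\{u,v\},\min\{u,v\})$. A network of depth $L$ is
\begin{equation}\label{eq:network}
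 g=A_L\circ\GS\circ A_{L-1}\circ\cdots\circ\GS\circ A_0,\qquad A_\ell(z)=W_\ell z+b_\ell.
\end{equation}
Its \emph{norm product} is $\Pi(g)=\prod_{\ell=0}^L\|W_\ell\|$, so that $\Lip(g)\le\Pi(g)$. Its \emph{size} $S(g)$ is the number of nonzero weights plus the number of hidden and output units. Weights that merely copy a coordinate are counted. Since $\GS$ is positively homogeneous, the factors of $\Pi(g)$ can be redistributed among the layers. Thus $\Pi(g)\le B$ is equivalent to asking for hidden matrices of norm at most one and an output matrix of norm at most $B$.

We describe networks as compositions of affine maps and of maps that replace some coordinates by their absolute values. To obtain the form \eqref{eq:network}, encode a coordinate $t$ as $(t,t)/\sqrt2$ if it is to be kept and as $(t,-t)/\sqrt2$ otherwise, sort, and apply the transpose of the encoding. This does not increase $\Pi$, and it changes width and size by bounded factors. We use the following rules without further mention.

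\begin{lemma}\label{lem:rules}
Let $g,g_1,\ldots,g_k$ be networks with $\Pi(g_i)\le B_i$, where $B_i>0$.
\begin{enumerate}
\item[(a)] For $h>0$, the map $x\mapsto hg(x/h)$ is a network with the same weight matrices.
\item[(b)] Norm products multiply under composition. For networks of equal depth, the direct sum $(x_i)_i\mapsto(g_i(x_i))_i$ has norm product at most $\max_iB_i$.
\item[(c)] The map $x\mapsto(g_i(x))_i$ has norm product at most $(\sum_iB_i^2)^{1/2}$. Shorter networks are delayed by copying their input.
\item[(d)] For $g_i\colon\R^q\to\R^p$, the sum $\sum_ig_i$ has norm product at most $\sum_iB_i$. It is computed by running the $g_i$ one after another, with $O(q+p)$ additional units per layer.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), multiply all biases by $h$. For (b), first move the norm product of each network into its last layer. For (c), let $B^2=\sum B_i^2$. The map $x\mapsto(B_ix/B)_i$ is an isometry, and the network sending $B_ix/B$ to $g_i(x)/B$ has norm product at most one. For (d), let $B=\sum B_i$, $\lambda_i=B_i/B$ and $\Lambda_i=\sum_{l\le i}\lambda_l$. After stage $i$, store $\sqrt{1-\Lambda_i}\,x$ and $\sum_{l\le i}g_l(x)/(B\sqrt{\Lambda_i})$. At stage $i$, split off $\sqrt{\lambda_i}\,x$ by an isometry and send it to $g_i(x)/(B\sqrt{\lambda_i})$. Merge the result into the second register with the unit vector of weights $(\sqrt{\Lambda_{i-1}},\sqrt{\lambda_i})/\sqrt{\Lambda_i}$. All these steps have norm product at most one. Finally, multiply by $B$.
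\end{proof}

\section{Approximation and covering numbers}\label{sec:approximation}

\subsection{Approximation of H\"older maps}

\begin{theorem}[Smooth maps]\label{th:holder}
Let $\alpha>1$ and $H\ge1$. Let $f\colon[0,1]^q\to\R^p$ satisfy $\|f\|_{C^\alpha}\le H$, and let $0<\epsilon,\delta\le1/2$. There is a GroupSort2 network $g$ with
\[
 \|f-g\|_\infty\le\epsilon,\qquad\Pi(g)\le\Lip(f)+\delta,
\]
which consists of at most $C\epsilon^{-q/\alpha}$ layers of width at most $C$ and at most $\delta^{-C}\log(1/\epsilon)$ layers of width at most $\delta^{-C}$.
\end{theorem}

After enlarging $C$, the total number of weights and biases, zero or not, is $O(\epsilon^{-q/\alpha}+\delta^{-C}\log(1/\epsilon))$. Hence for a sufficiently small $\gamma>0$, the slack $\delta\asymp\epsilon^\gamma$ is compatible with $O(\epsilon^{-q/\alpha})$ parameters.

\medskip
\textit{Proof sketch of Theorem~\ref{th:holder}.}
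We write $f$ as a coarse spline plus details at scales $h=2^{-j}$. A detail has about $h^{-q}$ coefficients, so we must process one coefficient after another at no cost in $\Pi$. We encode the index of the active cell in a fixed number of coordinates, in such a way that a hyperplane separates each code from all the others. A partial fold along this hyperplane writes the coefficient into the output register. It is nonexpansive and leaves all other cells untouched. The norm products of the details are then summable, with sum at most $\delta$.

For the coarse spline $y(x)$ we need the sharp constant. We find features $u(x)$ and a network with norm product one that maps $(a(x),u(x))$ to $(y(x),u(x))$, where $a(x)$ is essentially $\Lip(f)\,x$. The catalyst $u(x)$ is expensive to compute, but it is returned intact. We therefore divide $a(x)$ into $N$ equal portions and pass them through the network in turn, reusing the single copy $u(x)/\sqrt N$. For large $N$, the cost of that copy is negligible. The details are in Appendix~\ref{app:holder}.

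\subsection{Approximation of Lipschitz maps}
At $\alpha=1$ the details are no longer summable, and the sharp constant must be preserved at every scale.

\begin{theorem}[Lipschitz maps]\label{th:lipschitz}
Let $f\colon[0,1]^q\to\R^p$ satisfy $\Lip(f)\le1$, and let $0<\epsilon,\delta\le1/2$. There is a GroupSort2 network $g$ with
\[
 \|f-g\|_\infty\le\epsilon,\qquad\Pi(g)\le1+\delta,\qquad
 S(g)\le\delta^{-C}\epsilon^{-q}\exp\bigl(C[\log\log(8/\epsilon)]^2\bigr).
\]
\end{theorem}

\begin{remark}[Three consequences]\label{rem:consequences}
Taking $\delta\asymp\epsilon$ and rescaling gives $\Pi(g)\le1$ at size $\epsilon^{-C}$. For $p=1$, Kantorovich duality shows that critics with $\Pi(g)\le1$ and the size in the theorem satisfy
\[
 \frac{W_1(\mu,\nu)-2\epsilon}{1+\delta}\le\sup_g\int g\,\mathrm d(\mu-\nu)\le W_1(\mu,\nu)
\]
for all probability measures $\mu,\nu$ on the cube. Finally, for $0<\alpha<1$, mollifying at scale $\epsilon^{1/\alpha}$ and applying the theorem gives size $\epsilon^{-q/\alpha-o(1)}$ with $\Pi(g)\lesssim\epsilon^{1-1/\alpha}$.
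\end{remark}

\textit{Proof sketch of Theorem~\ref{th:lipschitz}.}
It suffices to match $f$ on a grid with about $\epsilon^{-q}$ points. A catalyst corresponds to a decomposition of $|x-x'|^2-|f(x)-f(x')|^2$ into products of nonnegative functions of $x$ and of $x'$. One product for each pair of points is too many. We group the pairs into well-separated pairs of cells, on each of which boundedly many products suffice. The refinement relations between scales then give a sparse skew-symmetric matrix, and small steps along it transfer amplitude from $x$ to $f(x)$. See Appendix~\ref{app:lipschitz}.

\subsection{Covering numbers and optimality}
Let $\mathcal F(S,B,H)$ consist of the maps $\clip_{[-H,H]^p}\circ g$ on $[0,1]^q$ with $S(g)\le S$ and $\Pi(g)\le B$. The architecture and the biases are unrestricted. Write $\mathcal N(u,\mathcal F)$ for the covering number in the uniform norm.

\begin{lemma}\label{lem:entropy}
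For $S\ge2$, $B,H\ge1$ and $0<u\le1$,
\[
 \log\mathcal N(u,\mathcal F(S,B,H))\lesssim S\log\bigl(S(B+H)/u\bigr).
\]
\end{lemma}

For $\alpha\ge1$, the maps in a $C^\alpha$ ball with Lipschitz constant at most one have metric entropy of order $\epsilon^{-q/\alpha}$ \citep{KT1959}. Approximating all of them within $\epsilon$, with a bounded norm product, therefore requires
\[
 S\gtrsim\epsilon^{-q/\alpha}/\log(1/\epsilon).
\]
For fixed $\delta$, Theorem~\ref{th:holder} is thus optimal up to a logarithm and Theorem~\ref{th:lipschitz} up to a subpolynomial factor. The dependence on $\delta$ cannot be explained by counting, since it is already present for a single target.

\begin{theorem}[Cost of a small slack]\label{th:lower}
There are a $C^\infty$ map $f\colon[0,1]^3\to\R^4$ with $\Lip(f)=1$ and a constant $c>0$ with the following property. For $\delta\ge0$ and $\epsilon>0$, every GroupSort2 network $g$ of any width with $\Pi(g)\le1+\delta$ and $\|f-g\|_\infty\le\epsilon$ has depth
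\[
 L\ge c\,(\delta+\epsilon)^{-1/2}-1.
\]
\end{theorem}

In particular, for $q\ge3$, $p\ge4$ and $\alpha>2q$, the size $O(\epsilon^{-q/\alpha})$ is unattainable under the exact constraint $\Pi(g)\le\Lip(f)$.

\section{Nonparametric regression}\label{sec:regression}
Let $(X_i,Y_i)_{i=1}^n$, $n\ge3$, be independent copies of $(X,Y)$, with $X\in[0,1]^q$ and $Y\in[-H,H]^p$. The law $P_X$ of $X$ is arbitrary. Put $f_0(x)=\E[Y\mid X=x]$, and let $\widehat f_n$ be a measurable minimizer of $\sum_i|Y_i-g(X_i)|^2$ over $\mathcal F(S_n,B_n,H)$.

\begin{corollary}\label{cor:regression}
Suppose that $\Lip(f_0)\le\Lambda$ for a fixed $\Lambda\ge1$, on which constants may depend.
\begin{enumerate}
\item[(i)] If $\|f_0\|_{C^\alpha}\le H$ with $\alpha>1$, take $S_n=C(n/\log n)^{q/(2\alpha+q)}$ and $B_n=\Lambda+n^{-\gamma}$, with $C$ large and $\gamma>0$ small. Then
\[
 \E\|\widehat f_n-f_0\|_{L^2(P_X)}^2\lesssim(\log n/n)^{2\alpha/(2\alpha+q)}.
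\]
\item[(ii)] Without further smoothness, a choice $S_n=n^{q/(2+q)+o(1)}$ and $B_n=\Lambda(1+1/\log n)$ gives the bound $n^{-2/(2+q)+o(1)}$.
\end{enumerate}
\end{corollary}

These are the minimax exponents \citep{Stone1982}. For every sample, the bound $\Lip(\widehat f_n)\le B_n$ can be read off from the weights.

\section{Conclusion}
Spectral normalization does not change the approximation exponents of GroupSort2 networks on Lipschitz and H\"older classes, even when the norm product has to be arbitrarily close to the true Lipschitz constant. Removing the slack altogether has a polynomial cost that smoothness cannot offset.

Several questions remain. Our upper and lower bounds have different exponents of $\delta$, and we make no attempt to optimize the dependence on the dimensions. Theorem~\ref{th:lipschitz} uses sparse networks, and we do not know whether fixed width suffices at the same rate. Finally, the lower bound uses a target that is isometric on two-dimensional sets, which is impossible for $p=1$. Exact certificates may be cheaper for scalar targets.

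\appendix

\section{Proof of Theorem~\ref{th:holder}}\label{app:holder}
We give the main argument first and then the lemmas on which it relies.

Fix an even integer $m>\alpha$. Let $\varphi_1$ be the centered cardinal B-spline of order $m$. It is even, nonnegative, supported on $[-m/2,m/2]$, and a linear combination of truncated powers. Let $\varphi$ be its $q$-fold tensor product, and put $\varphi_{j,b}(x)=\varphi(2^j(x-b))$ for $b\in2^{-j}\Z^q$. We use the following standard facts \citep{ChuiDiamond1987,Dung2011}. At each level the $\varphi_{j,b}$ are linearly independent and satisfy $\sum_b\varphi_{j,b}(x)=1$ and $\sum_bb\,\varphi_{j,b}(x)=x$. Each is a finite combination of splines of the next level. Moreover, there is a finitely supported sequence $(\omega_k)_{k\in\Z^q}$ such that
\[
 I_jf=\sum_by_{j,b}\varphi_{j,b},\qquad y_{j,b}=\sum_k\omega_kf(b+2^{-j}k),
\]
reproduces all polynomials of degree less than $m$. Let $\mathcal K_j$ be the set of knots $b$ for which $\varphi_{j,b}$ does not vanish identically on the cube.

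\begin{proof}[Proof of Theorem~\ref{th:holder}]
Extend $f$ to $\R^q$ with $C^\alpha$ norm $O(1)$ \citep[Chapter~VI]{Stein1970}. Each coefficient of $I_jf-I_{j-1}f$ in the basis of level $j$ is a bounded linear combination of values of $f$ within distance $O(2^{-j})$ of its knot. By linear independence, it vanishes on polynomials of degree less than $m$. Similarly, $y_{j,b}=f(b)$ for affine $f$. With $\beta=\min\{\alpha-1,1\}$, Taylor's theorem gives
\begin{equation}\label{eq:spline}
\begin{gathered}
 \|f-I_jf\|_\infty\lesssim2^{-j\alpha},\qquad |y_{j,b}-f(b)|\lesssim2^{-j(1+\beta)},\\
 I_jf-I_{j-1}f=\sum_bc_{j,b}\varphi_{j,b},\qquad|c_{j,b}|\lesssim2^{-j\alpha}.
\end{gathered}
\end{equation}
Let $j_0$ be the least integer with $2^{-j_0}\le\delta^{C_0}$, where $C_0$ is large. Let $J\ge j_0$ be the least integer for which the first bound in \eqref{eq:spline} is at most $\epsilon/3$.

Lemma~\ref{lem:coarse} approximates $I_{j_0}f$ within $\epsilon/3$ with norm product $\Lip(f)+2\delta$, width $\delta^{-C}$ and depth $\delta^{-C}\log(1/\epsilon)$. For $j_0<j\le J$, Lemma~\ref{lem:level} approximates $I_jf-I_{j-1}f$ within $2^{-j}\epsilon/3$ with bounded width, depth $O(2^{jq}+\log(1/\epsilon))$ and norm product $O(2^{-j(\alpha-1)/2})$. These norm products sum to at most $\delta$ if $C_0$ is large. If such levels exist, then $2^J\lesssim\epsilon^{-1/\alpha}$, so their depths sum to $O(\epsilon^{-q/\alpha})$. Adding all networks by Lemma~\ref{lem:rules}(d) gives error $\epsilon$ and norm product $\Lip(f)+3\delta$. Replace $\delta$ by $\delta/3$.
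\end{proof}

\subsection{Splines and digits}

\begin{lemma}\label{lem:fixed}
Let $F$ be a fixed map on a fixed cube, obtained from the coordinates by finitely many affine operations, absolute values and products. For $0<\epsilon\le1/2$, it is approximated within $\epsilon$ by a network of depth $O(\log(1/\epsilon))$, with width and norm product bounded independently of $\epsilon$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$ set $v_0=s_0=t$, $v_i=2^{-i}-|v_{i-1}-2^{-i}|$ and $s_i=s_{i-1}-2^{-i}v_i$. Then $|s_n-t^2|\le4^{-n-1}$ \citep[Proposition~2]{Yarotsky2017}. The $i$th update of $(v,s)$ has norm product at most $1+2^{-i}$, so the total is bounded. Rescaling and the identity $4uv=|u+v|^2-|u-v|^2$ give products on any fixed range. A bounded number of compositions changes errors and norm products by bounded factors.
\end{proof}

Fix a level $j$, put $h=2^{-j}$, and fix an integer period $P\ge2m$. The \emph{color} of a knot $b$ is $\kappa=b/h\bmod P\in\{0,\ldots,P-1\}^q$. Splines of equal color have disjoint supports. We write a knot of $\mathcal K_j$ with color $\kappa$ as $b_k=h(\kappa_k+P(n_k-1))$, $1\le k\le q$. Then $0\le n_k<2^{j+1}$, and we call the $q(j+1)$ binary digits of the $n_k$ the \emph{digits of $b$}. On the cube, the \emph{signal} of color $\kappa$ is
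\begin{equation}\label{eq:signal}
 \sigma_\kappa(x)=h\sum_{b\text{ of color }\kappa}\varphi_{j,b}(x)
 =h\prod_{k=1}^q\varphi_1(t_k(x)),\qquad t_k(x)=\dist(x_k/h-\kappa_k,P\Z).
\end{equation}

\begin{lemma}\label{lem:digits}
There are functions $d_{k,i}\colon[0,1]^q\to[0,1]$, $0\le i\le j$, such that $d_{k,i}$ equals the $i$th binary digit of $n_k$ on the support of each $\varphi_{j,b}$ of color $\kappa$. Each of $hd_{k,i}$ and $ht_k$ is a network of depth $O(j+1)$ whose width and norm product are bounded in terms of $P$.
\end{lemma}
\begin{proof}
On $[0,2^l\tau]$, the function $\dist(t,\tau\Z)$ is the composition of the maps $t\mapsto D/2-|t-D/2|$ for $D=2^l\tau,\ldots,2\tau,\tau$. Each has norm product one. After a translation, this gives $ht_k$. Put $s=(x_k/h-\kappa_k)/P+1$ and
\[
 d_{k,i}(x)=\clip_{[0,1]}\Bigl(\tfrac12+2\bigl[2^{i-1}-\dist(s+\tfrac12-3\cdot2^{i-1},2^{i+1}\Z)\bigr]\Bigr).
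\]
On the support of $\varphi_{j,b}$ we have $|s-n_k|\le1/4$. The $i$th digit of $n_k$ is one exactly when $n_k+\frac12$ lies in $(2^i,2^{i+1})$ modulo $2^{i+1}$. Hence the square bracket is at least $1/4$ if the digit is one and at most $-1/4$ otherwise. The network bounds follow from Lemma~\ref{lem:rules}(a).
\end{proof}

In particular, Lemmas~\ref{lem:fixed} and~\ref{lem:digits} approximate $\sigma_\kappa$ and $\sigma_\kappa d_{k,i}$ within $\epsilon$, with bounded width and norm product and depth $O(j+\log(1/\epsilon))$.

\subsection{Selection of coefficients}
The norm product in the next lemma does not depend on the number of coefficients.

\begin{lemma}\label{lem:select}
Let $\ell_1,\ldots,\ell_M\in\R^d$ and $y_1,\ldots,y_M\in\R^{d'}$ have norm at most one. There is a network of depth $O(M)$, width $O(d+d')$ and norm product at most one that maps $z$ to
\[
 \frac12\sum_{i=1}^M(\ell_i\cdot z)_+\,y_i
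 \qquad\text{whenever}\qquad \ell_i\cdot z+\ell_k\cdot z\le0\ \text{ for all }i\ne k.
\]
If every $y_i$ has one nonzero entry, its size is $O(M(d^2+d'))$.
\end{lemma}
\begin{proof}
Put $w_i=(\ell_i,-y_i)$, so that $|w_i|^2\le2$. Start from $\zeta=(z,0)$, apply
\[
 \zeta\longmapsto\zeta-\tfrac12(w_i\cdot\zeta)_+w_i,\qquad i=1,\ldots,M,
\]
and output the last $d'$ coordinates. The $i$th step fixes the directions orthogonal to $w_i$. Along $w_i$ it acts as $t\mapsto(1-\theta)t-\theta|t|$ with $\theta=|w_i|^2/4$, which has norm product at most one. It involves only the coordinates in the support of $w_i$, which gives the size bound.

If no $\ell_i\cdot z$ is positive, nothing moves. Otherwise $\ell_i\cdot z=\mu>0$ for one $i$, and $\ell_k\cdot z\le-\mu$ for all $k\ne i$. The steps before $i$ do nothing, and step $i$ produces $\zeta=(z,0)-\frac\mu2w_i$. For $k>i$ we have $w_k\cdot\zeta\le-\mu+\frac\mu2|w_k||w_i|\le0$, so the later steps do nothing either. The output is $\mu y_i/2$.
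\end{proof}

\begin{lemma}\label{lem:level}
Let $\alpha>1$, $|c_b|\lesssim2^{-j\alpha}$ and $0<\epsilon\le1/2$. Then $\sum_{b\in\mathcal K_j}c_b\varphi_{j,b}$ is approximated within $\epsilon$ on the cube by a network of bounded width, depth $O(2^{jq}+\log(1/\epsilon))$ and norm product $O(2^{-j(\alpha-1)/2})$.
\end{lemma}
\begin{proof}
Take $P=2m$. It suffices to treat one color $\kappa$. Fix an integer $R\ge4/(\alpha-1)$ and let $l=\lceil(j+1)/R\rceil$. For each $k$, divide the functions $d_{k,i}$ into $R$ blocks of at most $l$ digits, and read each block as a binary fraction. This defines $d(x)\in[0,1]^{qR}$. By Lemma~\ref{lem:rules}(d), $hd(x)$ has bounded width and norm product and depth $O((j+1)^2)$. On the support of $\varphi_{j,b}$, the vector $d(x)$ is a constant $d_b$, and $|d_b-d_{b'}|\ge2^{-l}$ for $b\ne b'$. Set
\[
 z(x)=\sigma_\kappa(x)\bigl(1,d(x),|d(x)|^2\bigr).
\]
This is $h$ times a fixed map of $(t(x),d(x))$, so Lemma~\ref{lem:fixed} approximates it with bounded width and norm product.

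Let $\mu=4^{-l}/2$. For a small constant $c$, there are vectors $\ell_b$ of norm at most one with
\[
 \ell_b\cdot z(x)=c\,\sigma_\kappa(x)\bigl(\mu-|d(x)-d_b|^2\bigr).
\]
Where $\sigma_\kappa(x)>0$, the vector $d(x)$ is one of the codes. Hence $(\ell_b+\ell_{b'})\cdot z(x)\le0$ for $b\ne b'$, and $(\ell_b\cdot z(x))_+=c\mu h\,\varphi_{j,b}(x)$. Apply Lemma~\ref{lem:select} with $y_b=c_b/(Ch^\alpha)$ and multiply the output by $2Ch^{\alpha-1}/(c\mu)$. The resulting network maps $z(x)$ to $\sum_bc_b\varphi_{j,b}(x)$. It has depth $O(2^{jq})$ and norm product $O(h^{\alpha-1-2/R})=O(h^{(\alpha-1)/2})$. Since it is $O(1)$-Lipschitz, it suffices to approximate $z$ within a small multiple of $\epsilon$.
\end{proof}

\subsection{Catalysts and the coarse spline}

\begin{lemma}\label{lem:catalyst}
Let $a,v,y$ be vector-valued maps on a set $X$. Suppose that a network $U$ with $\Pi(U)\le B$, $B\ge1$, satisfies
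\[
 U(a(x),v(x))=(y(x),v(x)),\qquad x\in X.
\]
For every integer $N\ge1$ there is a network with norm product at most $B^N$ that maps $(a(x),v(x)/\sqrt N)$ to $y(x)$ for all $x\in X$. It consists of $N$ consecutive copies of $U$, with $O(\dim a+\dim y)$ additional units and nonzero weights per layer.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rules}(a), a network with the weights of $U$ maps $(a,v)/\sqrt N$ to $(y,v)/\sqrt N$. After $i$ rounds we store
\[
 \bigl(\sqrt{1-i/N}\,a,\ v/\sqrt N,\ \sqrt{i/N}\,y\bigr).
\]
In the next round, split $a/\sqrt N$ off the first register by an isometry and apply this network to it and to the second register. Merge the resulting $y/\sqrt N$ into the third register with the unit vector of weights $(\sqrt i,1)/\sqrt{i+1}$. After $N$ rounds, output the third register.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $f$ be as in the proof of Theorem~\ref{th:holder}, and let $h=2^{-j}\le\delta^{C_0}$ with $C_0$ large. For $0<\epsilon\le1/2$, the spline $I_jf$ is approximated within $\epsilon$ on the cube by a network of width $h^{-C}$, depth $h^{-C}\log(1/\epsilon)$ and norm product at most $\Lip(f)+2\delta$.
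\end{lemma}
\begin{proof}
Write $y_b=y_{j,b}$, $\lambda=\Lip(f)+\delta$, $r=h^{1/2}$, $t=h^{3/4}$ and $\eta=h^{\beta/2}$. For a family indexed by $\mathcal K_j$, let $\Delta$ denote its increment between two distinct knots $b,b'$. Call the knots \emph{adjacent} if $\|b-b'\|_\infty<mh$. Put
\[
 Q(b,b')=\lambda^2|\Delta b|^2-|\Delta y|^2.
\]
Within distance $O(r)$ of the cube, $\|Df\|\le\Lip(f)+O(\eta)$. Together with \eqref{eq:spline} and $|\Delta b|\ge h$, this gives $Q\ge0$ if $C_0$ is large. It also allows us to define $A_c=(\lambda^2I-Df(c)^\top Df(c))^{1/2}$ at such points $c$. If $b,b'$ are within $O(r)$ of $c$, then $\Delta y=Df(c)\Delta b+O(\eta|\Delta b|)$, and so
\begin{equation}\label{eq:local-form}
 |A_c\Delta b|^2=Q(b,b')+O(\eta|\Delta b|^2).
\end{equation}

\medskip\noindent\textit{Step 1: Matching $Q$ on adjacent knots.}
For $c\in r\Z^q$, let $\chi_c(x)=\prod_k\cos(\pi(x_k-c_k)/(2r))$ if $\|x-c\|_\infty\le r$, and $\chi_c(x)=0$ otherwise. Then $\sum_c\chi_c^2=1$ and $\sum_c(\Delta\chi_c)^2\lesssim|\Delta b|^2/r^2$. Define the complex vectors
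\[
 \Psi_b=\bigl(t\,\chi_c(b)\exp(\mathrm i(A_cb)_k/t)\bigr)_{c,k},
\]
where $c$ ranges over the points with $\chi_c\not\equiv0$ on $\mathcal K_j$. Then
\[
 |\Delta\Psi|^2=qt^2\sum_c(\Delta\chi_c)^2
 +\sum_c\chi_c(b)\chi_c(b')\sum_k4t^2\sin^2\frac{(A_c\Delta b)_k}{2t}.
\]
The first term is $O(\eta|\Delta b|^2)$. We have $s^2-s^4/t^2\le4t^2\sin^2(s/(2t))\le s^2$ and $\sum_c\chi_c(b)\chi_c(b')=1-\frac12\sum_c(\Delta\chi_c)^2$. Hence \eqref{eq:local-form} and $Q\ge0$ give a constant $C_1$ such that
\[
 |\Delta\Psi|^2\le Q+C_1\eta|\Delta b|^2\ \text{ for all pairs},\qquad
 |\Delta\Psi|^2\ge Q-C_1\eta|\Delta b|^2\ \text{ for adjacent pairs}.
\]
Thus $E=Q+2C_1\eta|\Delta b|^2-|\Delta\Psi|^2$ satisfies $E\ge C_1\eta|\Delta b|^2$ for all pairs and $E\lesssim\eta h^2$ for adjacent pairs.

Consider the symmetric matrix with diagonal entries $C_2\eta h^2$, entries $-E/2$ at adjacent pairs, and zeros elsewhere. Each knot has boundedly many neighbors, so for a large constant $C_2$ this matrix is diagonally dominant. It is then the Gram matrix of vectors $\Psi'_b$. They satisfy $|\Delta\Psi'|^2=2C_2\eta h^2+E$ for adjacent pairs and $|\Delta\Psi'|^2=2C_2\eta h^2$ for all other pairs.

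Fix a period $P\ge2m$ with $C_1P^2\ge2C_2$, let $\kappa(b)$ be the color of $b$, and put
\[
 a_b=\bigl((\lambda^2+2C_1\eta)^{1/2}b,\ (C_2\eta)^{1/2}h\,e_{\kappa(b)}\bigr),\qquad
 F=|\Delta a|^2-|\Delta y|^2-|\Delta\Psi|^2-|\Delta\Psi'|^2.
\]
Adjacent knots have different colors, so $F=0$ for them. For nonadjacent knots of different colors, $F=E\ge0$. For knots of equal color, $|\Delta b|\ge Ph$ and $F=E-2C_2\eta h^2\ge0$.

\medskip\noindent\textit{Step 2: The catalyst.}
Define vectors $u_b$ with one coordinate for each unordered pair of knots. The coordinate of $\{b,b'\}$ equals $\frac12\sqrt{F(b,b')}$ in $u_b$, its negative in $u_{b'}$, and zero in all other vectors. Then $|\Delta u|^2-|\Delta\operatorname{abs}u|^2=F$. The two families
\[
 (a_b,\operatorname{abs}u_b)_b\qquad\text{and}\qquad(y_b,u_b,\Psi_b,\Psi'_b)_b
\]
therefore have the same pairwise distances, so an isometry between their affine hulls maps the first onto the second. Composing with orthogonal projections gives an affine map $A$ of norm at most one with $A(a_b,\operatorname{abs}u_b)=(y_b,u_b)$ for all $b$.

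For $x$ in the cube put $a(x)=\sum_b\varphi_{j,b}(x)a_b$ and $u(x)=\sum_b\varphi_{j,b}(x)u_b$. The knots with $\varphi_{j,b}(x)>0$ are pairwise adjacent, and $F$ vanishes on adjacent pairs. So no coordinate of $u(x)$ contains terms of both signs, and $\operatorname{abs}u(x)=\sum_b\varphi_{j,b}(x)\operatorname{abs}u_b$. Since the weights sum to one,
\[
 A(a(x),\operatorname{abs}u(x))=(I_jf(x),u(x)).
\]
Lemma~\ref{lem:catalyst} now gives a network of norm product at most one, width $h^{-C}$ and depth $O(N)$ that maps $(a(x),u(x)/\sqrt N)$ to $I_jf(x)$.

\medskip\noindent\textit{Step 3: Computing the input.}
By \eqref{eq:signal}, $a(x)=((\lambda^2+2C_1\eta)^{1/2}x,(C_2\eta)^{1/2}(\sigma_\kappa(x))_\kappa)$. It is approximated with norm product $(\lambda^2+C\eta)^{1/2}$. Each $\varphi_{j,b}$ is a fixed map of $\clip_{[-m,m]^q}((x-b)/h)$. By Lemma~\ref{lem:fixed}, $u$ is therefore approximated with width and norm product at most $\Gamma=h^{-C}$. Depth $O(\log(1/(h\epsilon)))$ suffices for an error of $\epsilon/2$ in each of $a$ and $u$, and the network of Step~2 does not increase these errors. Take $N=\lceil2\Gamma^2/\delta^2\rceil$. If $C_0$ is so large that $C\eta\le\delta^2/2$, the total norm product is at most $(\lambda^2+C\eta+\Gamma^2/N)^{1/2}\le\lambda+\delta$.
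\end{proof}

\section{Proof of Theorem~\ref{th:lipschitz}}\label{app:lipschitz}
In this section $m=2$ and $P=4$. Thus the $\varphi_{j,b}$ are the multilinear hat functions of the grid $\mathcal K_j=(r_j\Z^q)\cap[0,1]^q$, where $r_j=2^{-j}$, and $I_j$ is interpolation on this grid. Lemmas~\ref{lem:fixed}--\ref{lem:select} and~\ref{lem:catalyst} do not involve $\alpha$.

\begin{proof}[Proof of Theorem~\ref{th:lipschitz}]
We may assume that $f(0)=0$. Choose $J\ge1$ with $r_J\asymp\epsilon$ and a sufficiently small implicit constant, and put $X=\mathcal K_J$ and $y=(1-\delta)f$. It suffices to approximate $y$ within $O(r_J)$ on $X$ with norm product $1+O(\delta)$. Indeed, after division by $1-\delta$ the network and $f$ are both $O(1)$-Lipschitz, so the error on the cube is $O(r_J)$. We then replace $\delta$ by a small multiple of itself. Let
\[
 Q(x,x')=|x-x'|^2-|y(x)-y(x')|^2\ge\delta|x-x'|^2,
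\]
and let $\Lambda=C_0/\delta$ with $C_0$ large.

\medskip\noindent\textit{Step 1: Localized features.}
Put $\theta(x)=(x,y(x))$ and $\langle(x,y),(x',y')\rangle=x\cdot x'-y\cdot y'$, and let $\mu=(1,\theta,\langle\theta,\theta\rangle)$. Define the symmetric matrix $G$ by $G(s,x,y,s')=(s',-2x,2y,s)$. Then $Q(x,x')=\mu(x)^\top G\mu(x')$. For $0\le j<J$ and $b\in\mathcal K_j$ put
\[
 \mu_{j,b}=(1,\xi,\langle\xi,\xi\rangle),\quad \xi=\frac{\theta-\theta(b)}{r_j},\qquad
 z_{j,b}(x)=r_j\varphi_{j,b}(x)\mu_{j,b}(x).
\]
Treating $\theta$ as a free variable, we have $\mu_{j,b}=R_{j,b}\mu$ for a unique invertible matrix $R_{j,b}$. On the support of $\varphi_{j,b}$, the entries of $\mu_{j,b}(x)$ are bounded by a constant $C_1\ge1$ and are $O(1/r_j)$-Lipschitz. Hence $z_{j,b}$ is $O(1)$-Lipschitz. Set
\[
 z_{-1}=\mu,\qquad z_j=(z_{j,b})_{b\in\mathcal K_j}\quad(0\le j<J),\qquad z_J(x)=r_Je_x\in\R^X.
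\]
On $X$ these features satisfy $z_j=T_jz_{j+1}$ for the following matrices. The blocks of $T_{-1}$ are $R_{0,b}^{-1}$. For $0\le j\le J-2$, the block $(b,c)$ of $T_j$ is $2\varphi_{j,b}(c)R_{j,b}R_{j+1,c}^{-1}$; here we use $\varphi_{j,b}=\sum_c\varphi_{j,b}(c)\varphi_{j+1,c}$. The columns of $T_{J-1}$ are $z_{J-1}(x)/r_J$, $x\in X$. Since $\theta$ is Lipschitz, each $T_j$ has bounded entries and boundedly many nonzero entries in each row and column.

\medskip\noindent\textit{Step 2: Near and far pairs.}
Put $G_j(b,b')=r_j^{-2}R_{j,b}^{-\top}GR_{j,b'}^{-1}$. With $e=(\theta(b)-\theta(b'))/r_j$, this is the coefficient matrix of $\langle e+\xi-\xi',e+\xi-\xi'\rangle$ with respect to $\mu_{j,b}$ and $\mu_{j,b'}'$. Its upper left entry is $Q(b,b')/r_j^2$, and all its other entries are $O(1+|b-b'|/r_j)$.

Let $w_j(b,b')$ be the indicator of $\|b-b'\|_\infty\le\Lambda r_j$. For $0\le j<J$, let $M_j$ be the symmetric matrix with blocks $w_j(b,b')G_j(b,b')$. Set $M_{-1}=G$ and $M_J=0$, and define
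\[
 D_j=T_{j-1}^\top M_{j-1}T_{j-1}-M_j,\qquad0\le j\le J.
\]
We claim that
\begin{equation}\label{eq:far}
 D_j=\sum_\nu(a_\nu b_\nu^\top+b_\nu a_\nu^\top),
\end{equation}
where $a_\nu\cdot z_j(x)$ and $b_\nu\cdot z_j(x)$ are nonnegative and have product zero for every $x\in X$. Moreover, each of the vectors $a_\nu,b_\nu$ is supported on one block and has entries $O(\Lambda)$, and each block carries $O(\Lambda^q)$ of them.

We have $D_0=0$ because $w_0\equiv1$. For $j\ge1$ and $c,c'\in\mathcal K_j$ put
\[
 \widetilde w_j(c,c')=\sum_{b,b'}\varphi_{j-1,b}(c)\varphi_{j-1,b'}(c')w_{j-1}(b,b')\in[0,1].
\]
Only knots $b,b'$ within distance $r_j$ of $c,c'$ in the maximum norm contribute. Thus $\widetilde w_j=1$ if $\|c-c'\|_\infty\le\Lambda r_j$, and $\widetilde w_j=0$ if $\|c-c'\|_\infty>3\Lambda r_j$. The matrix $D_J$ has entries $\widetilde w_J(x,x')Q(x,x')/r_J^2$. They are nonnegative and vanish on the diagonal, so \eqref{eq:far} holds with multiples of standard basis vectors.

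For $1\le j<J$, the block $(c,c')$ of $D_j$ is $(\widetilde w_j-w_j)(c,c')\,G_j(c,c')$. The scalar factor lies in $[0,1]$ and vanishes unless $\Lambda r_j<\|c-c'\|_\infty\le3\Lambda r_j$. In that range, the upper left entry of $G_j(c,c')$ is at least $\delta\Lambda^2=C_0\Lambda$, and the others are $O(\Lambda)$. Index the coordinates of a block from zero. The vectors $C_1e_0\pm e_i$ have nonnegative inner product with $z_{j,c}(x)$, and
\[
 C_1^2e_0e_0^\top\pm e_ie_k^\top
 =\tfrac12(C_1e_0+e_i)(C_1e_0\pm e_k)^\top+\tfrac12(C_1e_0-e_i)(C_1e_0\mp e_k)^\top.
\]
If $C_0$ is large, $G_j(c,c')$ is a nonnegative combination of these matrices and $e_0e_0^\top$. Since $\varphi_{j,c}\varphi_{j,c'}=0$ and the block $(c',c)$ is the transpose of the block $(c,c')$, the claim follows.

\medskip\noindent\textit{Step 3: A sparse skew-symmetric matrix.}
Let $z=(z_{-1},\ldots,z_J)$. Let $U$ and $V$ have the rows $(a_\nu-b_\nu)/\sqrt2$ and $(a_\nu+b_\nu)/\sqrt2$, collected over all levels, and put $u=Uz$ and $s=Vz$. By \eqref{eq:far}, $s(x)=\operatorname{abs}u(x)$ on $X$, and $V^\top V-U^\top U$ is block diagonal with blocks $0,D_0,\ldots,D_J$. For free variables $(z,u,s)$ define
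\[
 (\Omega_0z)_j=M_jT_jz_{j+1}-T_{j-1}^\top M_{j-1}z_{j-1},\qquad
 \Omega(z,u,s)=(\Omega_0z+V^\top s-U^\top u,\ Uz,\ -Vz),
\]
omitting the undefined terms for $j=-1$ and $j=J$. The matrix $\Omega$ is skew-symmetric. Each row and column has $O(\Lambda^q)$ nonzero entries, of size $O(\Lambda^2)$. Thus $\|\Omega\|\le K:=\Lambda^C$, and $\Omega$ has $O(\Lambda^q2^{qJ})$ rows and nonzero entries.

Now insert the features $v(x)=(z(x),u(x),s(x))$, $x\in X$. Then $(\Omega_0z)_{-1}=G\mu$, while for $j\ge0$ we get $(\Omega_0z)_j=M_jz_j-(M_j+D_j)z_j=-D_jz_j$. The latter terms cancel against $V^\top s-U^\top u$. For $0<\tau<1/2$, the vector $(I+\tau\Omega)v(x)$ therefore equals
\begin{equation}\label{eq:step}
 \bigl(1+\tau\langle\theta,\theta\rangle,\ (1-2\tau)x,\ (1+2\tau)y,\ \langle\theta,\theta\rangle+\tau,\ z_0,\ldots,z_J,\ (1+\tau)u,\ (1-\tau)s\bigr).
\end{equation}
By skew-symmetry, $\|I+\tau\Omega\|\le(1+\tau^2K^2)^{1/2}$.

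\medskip\noindent\textit{Step 4: Restoring the catalyst.}
Given an additional input $2\sqrt\tau\,x$, we recover $v(x)$ from \eqref{eq:step} and release $2\sqrt\tau\,y$. Overwrite the first register with the constant one, and subtract $\tau$ from the fourth. The other registers are restored by
\begin{align*}
 (2\sqrt\tau\,x,(1-2\tau)x)&\longmapsto x,& (1+2\tau)y&\longmapsto(y,2\sqrt\tau\,y),\\
 (1+\tau)u&\longmapsto(u,\sqrt{2\tau}\,u),& (\operatorname{abs}(\sqrt{2\tau}\,u),(1-\tau)s)&\longmapsto s.
\end{align*}
Apart from the absolute value, these are coordinatewise linear maps of norm at most one, because
\[
 4\tau+(1-2\tau)^2\ge1,\quad(1+2\tau)^2\ge1+4\tau,\quad(1+\tau)^2\ge1+2\tau,\quad2\tau+(1-\tau)^2\ge1.
\]
After rescaling, we have a network of size $O(\Lambda^q2^{qJ})$ and norm product at most $(1+\tau^2K^2)^{1/2}$ that maps $(x,v/(2\sqrt\tau))$ to $(y,v/(2\sqrt\tau))$ on $X$. Lemma~\ref{lem:catalyst} turns it into a network of size $O(N\Lambda^q2^{qJ})$ and norm product at most $\exp(N\tau^2K^2/2)$ that maps $(x,v/(2\sqrt{\tau N}))$ to $y$.

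By Lemma~\ref{lem:features} below, $v$ is approximated within $r_J$ on $X$ with norm product at most $\Gamma=\delta^{-C}\exp(C\log^2(J+1))$ and size at most $\Gamma2^{qJ}$. Take
\[
 \tau=\frac{\delta^2}{\Gamma^2K^2},\qquad N=\left\lceil\frac{\Gamma^2}{\tau\delta}\right\rceil.
\]
Then $\Gamma^2/(\tau N)\le\delta$ and $N\tau^2K^2\le2\delta$. The composed network has norm product at most $(1+\delta/4)^{1/2}e^\delta=1+O(\delta)$ and error $O(r_J)$ on $X$. Since $N\lesssim\Gamma^4K^2\delta^{-3}$, its size is at most $\delta^{-C}2^{qJ}\exp(C\log^2(J+1))$.
\end{proof}

\subsection{Computation of the localized features}
The features occupy about $2^{qJ}$ coordinates. Writing them one after another would give quadratic size, because every coordinate is copied through every layer. The next lemma avoids this by halving the number of digits recursively.

\begin{lemma}\label{lem:decoder}
For $k\ge0$ there is a network that maps $\sigma(1,d)\in\R^{1+k}$ to $\sigma e_d\in\R^{2^k}$ for all $\sigma\ge0$ and $d\in\{0,1\}^k$. Its size is $O((k+1)^32^k)$, and its norm product is at most $\exp(C\log^2(k+2))$.
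\end{lemma}
\begin{proof}
For $k=0$ use the identity. Otherwise write $z=(z_0,\ldots,z_k)=\sigma(1,d)$ and $d=(d',d'')$, where $d'$ has $k'=\lceil k/2\rceil$ digits. For $a\in\{0,1\}^{k'}$, the linear functional
\[
 H_a(z)=\sum_{i:\,a_i=0}z_i+\sum_{i:\,a_i=1}(z_0-z_i)
\]
equals $\sigma$ times the Hamming distance between $a$ and $d'$. Fix $i\in\{0,k'+1,\ldots,k\}$ and define $\ell_a\cdot z=(z_i-2H_a(z))/(5k)$. Then $|\ell_a|\le1$. Since $0\le z_i\le\sigma$, we have $(\ell_a+\ell_{a'})\cdot z\le0$ for $a\ne a'$. Also, $(\ell_a\cdot z)_+$ equals $z_i/(5k)$ if $a=d'$ and zero otherwise. Lemma~\ref{lem:select} with $y_a=e_a$ therefore computes $z_ie_{d'}/(10k)$.

Run these networks in parallel for all such $i$ and rescale. With norm product $O(k^{3/2})$ and size $O(k^32^k)$, we obtain $2^{k'}$ registers. The register with index $d'$ holds $\sigma(1,d'')$, and all others hold zero. Apply the direct sum of $2^{k'}$ copies of the network for $\lfloor k/2\rfloor$ digits. Its norm product is that of one copy. The size divided by $2^k$ thus increases by $O(k^3)$ in each step of the recursion, and the norm product by a factor $O(k^{3/2})$. There are $O(\log(k+2))$ steps.
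\end{proof}

\begin{lemma}\label{lem:features}
The map $v$ in the preceding proof of Theorem~\ref{th:lipschitz} is approximated within $r_J$ on $X$ by a network of norm product at most $\Gamma=\delta^{-C}\exp(C\log^2(J+1))$ and size at most $\Gamma2^{qJ}$.
\end{lemma}
\begin{proof}
The vector $v$ is the image of $(z_0,\ldots,z_J)$ under a matrix of norm $\Lambda^C$ with $O(\Lambda^q2^{qJ})$ nonzero entries. So we consider only $(z_0,\ldots,z_J)$.

Let $\zeta$ be a component of $z_{j,b}$, $j<J$. It is $O(1)$-Lipschitz and vanishes where $\|x-b\|_\infty\ge r_j$. On $X$,
\[
 \zeta=I_j\zeta+\sum_{i=j+1}^J(I_i\zeta-I_{i-1}\zeta).
\]
The term of level $i$ is a combination of the $\varphi_{i,c}$ with $\|c-b\|_\infty\le r_j$, with coefficients $O(r_i)$. For fixed $i,j,c$, only boundedly many $b$ occur. Also $z_J=\sum_cr_J\varphi_{J,c}e_c$ on $X$. After separating colors and signs, $(z_0,\ldots,z_J)$ is a linear combination, with bounded coefficients, of $O(J^2)$ maps
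\begin{equation}\label{eq:piece}
 \sum_{c\in\mathcal K_i\text{ of color }\kappa}\lambda_c\,r_i\varphi_{i,c}(x)\,e_{\pi(c)},\qquad0\le\lambda_c\le1,
\end{equation}
where $\pi(c)$ is an output coordinate.

Let $d(x)$ collect the $k=q(i+1)$ digit functions of Lemma~\ref{lem:digits} at level $i$. Where $\sigma_\kappa(x)>0$, this is the digit string of the active knot. Lemma~\ref{lem:decoder} therefore maps $\sigma_\kappa(x)(1,d(x))$ to a vector with entries $r_i\varphi_{i,c}(x)$, at most one of which is nonzero. Multiply the entries by the $\lambda_c$. The sum over all $c$ with the same $\pi(c)$ is now a maximum. These maxima are computed by $O(k)$ rounds of pairwise comparisons, with norm product one and size $O(k2^k)$. This gives \eqref{eq:piece}.

By Lemmas~\ref{lem:fixed} and~\ref{lem:digits}, the input $\sigma_\kappa(1,d)$ is approximated with norm product $O(\sqrt k)$ and width $O(k)$. All later steps are $\Gamma$-Lipschitz, so depth $O(J+\log\Gamma)$ gives sufficient accuracy. Run the $O(J^2)$ networks in parallel, equalizing their depths by copying the $q$ input coordinates, and form the linear combination. Enlarging $C$ absorbs the resulting powers of $J$.
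\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{th:lower}]
By a homothety we may work on $[-1,1]^3$. Let $\rho=9/10$. Choose a smooth radial map $\psi\colon\R^2\to\R^2$ with $\Lip(\psi)\le1$, $|\psi|\le1$ and $\psi(x)=x$ for $|x|\le\rho$. Put
\[
 f(x,t)=(\psi(x)\cos t,\ \psi(x)\sin t)\in\R^4.
\]
The derivative in $t$ has norm at most one and is orthogonal to the derivatives in $x$. Hence $\Lip(f)=1$.

Let $e_1'=(e_1+e_2)/\sqrt2$ and $e_2'=(e_1-e_2)/\sqrt2$. Consider the two crosses
\[
 \mathcal A=\{(0,0),(\pm\rho e_1,0),(\pm\rho e_2,0)\},\qquad
 \mathcal B=\{(0,1),(\pm\rho e_1',1),(\pm\rho e_2',1)\}.
\]
The map $f$ is isometric on each of them. For $a=(x,0)\in\mathcal A$ and $b=(x',1)\in\mathcal B$,
\[
 Q(a,b):=|a-b|^2-|f(a)-f(b)|^2=1-2(1-\cos1)\,x\cdot x'.
\]

For a function $u$ on a cross, let $u_0$ be its value at the center and $u_i^\pm$ its values at the ends of the $i$th arm. Put $\partial_iu=(u_i^+-u_i^-)/2$ and $\varepsilon(u)=\max_i|(u_i^++u_i^-)/2-u_0|$. Define a linear functional on functions on $\mathcal A\times\mathcal B$ by
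\[
 \mathcal L(u\otimes v)=2u_0v_0+\partial_1u\,(\partial_1v+\partial_2v)+\partial_2u\,(\partial_1v-\partial_2v).
\]
Then $\mathcal L(1)=2$ and
\begin{equation}\label{eq:violation}
 \mathcal L(Q)=2-4\sqrt2\,(1-\cos1)\rho^2<-0.1.
\end{equation}
If $u,v\ge0$, then $|\partial_iu|\le u_0+\varepsilon(u)$, and similarly for $v$. Since $|s+s'|+|s-s'|=2\max\{|s|,|s'|\}$, we obtain
\begin{equation}\label{eq:bell}
 \mathcal L(u\otimes v)\ge-2\bigl(\varepsilon(u)v_0+u_0\varepsilon(v)+\varepsilon(u)\varepsilon(v)\bigr).
\end{equation}

Put $\eta=\delta+\epsilon$; we may assume that $\eta\le1$. After dividing $g$ by $1+\delta$, all matrices can be taken to have norm at most one, and the error is at most $\eta$. Squared distances between the ten points do not increase along the $2L+1$ affine and sorting maps, and their total decrease is $Q+O(\eta)$ on $\mathcal A\times\mathcal B$. Within a cross, the total decrease is $O(\eta)$. By the parallelogram identity, every intermediate state $\Phi$ therefore satisfies, on both crosses,
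\begin{equation}\label{eq:straight}
 |\Phi_i^++\Phi_i^--2\Phi_0|^2
 =2|\Phi_i^+-\Phi_0|^2+2|\Phi_i^--\Phi_0|^2-|\Phi_i^+-\Phi_i^-|^2\lesssim\eta.
\end{equation}
We show that the decrease $D$ caused by any one map satisfies $\mathcal L(D)\ge-C\sqrt\eta$.

For an affine map with matrix $W$, we have $D(a,b)=|\Theta(a)-\Theta(b)|^2$ with $\Theta=(I-W^\top W)^{1/2}\Phi$. The map $\Theta$ is $1$-Lipschitz and varies by $O(\sqrt\eta)$ on each cross. On $\mathcal A\times\mathcal B$, the decrease $D$ is thus a nonnegative constant plus $O(\sqrt\eta)$, which gives the bound.

In orthonormal coordinates, a sorting layer replaces $u^k=(\Phi_{2k-1}-\Phi_{2k})/\sqrt2$ by $|u^k|$ and fixes the remaining coordinates. Hence
\[
 D=4\sum_k\bigl(u^k_+\otimes u^k_-+u^k_-\otimes u^k_+\bigr).
\]
Only those $k$ contribute for which $u^k$ takes both signs on the ten points. For them, $u^k_\pm$ are bounded by the oscillation of $u^k$ on these points. The squared oscillations sum to $O(1)$ because $\Phi$ is $1$-Lipschitz. Applying \eqref{eq:straight} to the states before and after sorting, and using $u^k_\pm=(|u^k|\pm u^k)/2$, gives $\sum_k\varepsilon(u^k_\pm)^2\lesssim\eta$ on both crosses. The bound now follows from \eqref{eq:bell} and the Cauchy--Schwarz inequality, with a constant that does not depend on the width.

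Summing over all maps gives $\mathcal L(Q)\ge-C(L+1)\sqrt\eta$. Together with \eqref{eq:violation}, this proves the theorem.
\end{proof}

\section{Covering numbers and regression}\label{app:statistics}
\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
There are at most $(S+q)^{CS}$ architectures and patterns of nonzero weights, so we may fix one. Normalize the hidden matrices to have norm at most one and the output matrix to have norm at most $B$. As in \citet[Proposition~B.1]{GKL2026}, subtract from each hidden state its value at the origin. The centered states satisfy $z_0=x$, $|z_\ell|\le\sqrt q$ and
\[
 z_{\ell+1}=\GS(W_\ell z_\ell+c_\ell)-\GS(c_\ell)
\]
for suitable vectors $c_\ell$. On each pair of coordinates, the right side depends on $c_\ell$ only through the difference of the two entries. It does not change when this difference is clipped to $[-2\sqrt q,2\sqrt q]$. In the same way, the clipped output does not change when the entries of the output bias are clipped to $[-H-B\sqrt q,H+B\sqrt q]$.

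The class is therefore parametrized by a compact set of at most $S$ real numbers of size $O(B+H)$. Suppose that two admissible parameter vectors differ by at most $t$ in each entry. Each layer adds $O(St)$ to the difference of the centered states and does not amplify the previous difference. The outputs differ by $O(BS^2t)$. A net of mesh $t\asymp u/(BS^2)$ in the parameter set proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regression}]
The compact parametrization above yields a measurable minimizer. We use the standard oracle inequality for least squares in the form of \citet[Lemma~C.1]{GKL2026}. If the responses and all members of a class $\mathcal F$ are bounded by a constant, then for every $u>0$,
\[
 \E\|\widehat f_n-f_0\|_{L^2(P_X)}^2\le3\inf_{g\in\mathcal F}\|g-f_0\|_{L^2(P_X)}^2
 +C\,\frac{1+\log\mathcal N(u,\mathcal F)}n+Cu.
\]
Take $u=1/n$. By Lemma~\ref{lem:entropy}, the last two terms are $O(S_n\log n/n)$. Clipping does not increase the distance to $f_0$. For (i), apply Theorem~\ref{th:holder} with $\epsilon=(\log n/n)^{\alpha/(2\alpha+q)}$ and $\delta=n^{-\gamma}$. For small $\gamma$, the network has size $O(\epsilon^{-q/\alpha})$, and both contributions are $O(\epsilon^2)$. For (ii), apply Theorem~\ref{th:lipschitz} to $f_0/\Lambda$ with $\epsilon=n^{-1/(2+q)}$ and $\delta=1/\log n$, and let $S_n$ be the resulting bound on the size. The finitely many $n$ for which $\epsilon$ or $\delta$ exceeds $1/2$ are absorbed into the constants.
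\end{proof}

\end{document}
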